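\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
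\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Restriction of $F$-crystalline representations]{On restriction of $F$-crystalline representations to arithmetically profinite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cais and Liu asked for which strictly APF extensions $L/K$ restriction to $G_L$ is fully faithful on $F$-crystalline representations with Hodge--Tate weights in $\{0,\dots,r\}$. We give necessary and sufficient conditions for every totally ramified APF extension and all $p$, $F$ and $r$. Full faithfulness is always forced by a finite layer of $L$, and it is equivalent to full faithfulness on torsion representations up to a power of $p$ independent of their size. Its failure is measured by one representation of dimension at most $(2r+1)^\delta$, where $\delta$ is read off from the ramification of $L/K$, and this bound is sharp. When $\delta\le 1$, which covers towers built from arbitrary sequences of Frobenius lifts, there are exactly three kinds of obstruction.
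\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$, and let $G=G_K$ be its absolute Galois group. A theorem of Kisin \cite[2.1.14]{Kis}, conjectured by Breuil, says that restriction to the Kummer tower $K(\pi^{1/p^\infty})$ of a uniformizer $\pi$ is fully faithful on crystalline representations. The cyclotomic tower does not have this property, because it trivializes the cyclotomic character. This paper studies which infinite extensions of $K$ behave like the first tower and which like the second.

Fix a subfield $F\subseteq K$, finite over $\Q_p$, with uniformizer $\varpi$ and residue field of order $q$, and put $e_0:=v_K(\varpi)$. As in \cite{KR,CL}, an $F$-linear representation of $G$ is \emph{$F$-crystalline} if it is crystalline and its Hodge--Tate weights vanish at every embedding of $F$ other than the inclusion. Its \emph{weights} are those at the inclusion; we allow either sign. Let $\Rep^{[a,b]}(G)$ be the category of such representations with weights in $[a,b]$. Let $\Tor^{[a,b]}(G)$ be the category of quotients $T/T_0$, where $T_0\subseteq T$ are $G$-stable $\cO_F$-lattices in an object of $\Rep^{[a,b]}(G)$. We call an algebraic extension $L/K$ \emph{$r$-faithful} if $V\mapsto V|_{G_L}$ is fully faithful on $\Rep^{[0,r]}(G)$. Such an extension must be totally ramified.

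Cais and Liu \cite[Theorem 1.0.2]{CL} extended Kisin's theorem as follows. Suppose that $q=p$, let $f=t^p+\dots+a_1t\in\cO_F[t]$ be congruent to $t^p$ modulo $\varpi$, and let $K_{\underline\pi}:=\bigcup_n K(\pi_n)$, where $\pi_0=\pi$ and $f(\pi_n)=\pi_{n-1}$. Then $K_{\underline\pi}$ is $r$-faithful, provided that $v_F(a_1)>r$ and that no quotient $f^{\circ(n+1)}/f^{\circ n}$ is a power of the minimal polynomial of $\pi$ over $F\cdot W(k)[1/p]$. For $F=\Q_p$, Ozeki \cite{Oz1,Oz2} proved torsion analogues for such towers when $r$ is small; his hypotheses imply $v_K(p)(r-1)<p-1$. These results depend on the special form of the tower. After stating their theorem, Cais and Liu ask for a characterization of \emph{all} $r$-faithful extensions among the infinite, totally wildly ramified, strictly APF ones. That question is our subject.

For $u\ge 0$, let $G^u$ be the ramification group in the upper numbering, and let $L_u$ be the fixed field of $G^uG_L$. Recall from \cite{Wi83} that $L/K$ is \emph{APF} if every layer $L_u$ is finite over $K$. We define $\delta(L/K)$ to be the supremum of the integers $m\ge0$ such that
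\[
\inf_{v\ge u\ge 0}\ [L_v:L_u]\,q^{-m(v-u)/e_0}>0 .
\]
It is finite if $L/K$ is strictly APF. Finally, let $\cW_r$ be the class of irreducible subquotients of the representations $\End_F(V)$ with $V\in\Rep^{[0,r]}(G)$. For a vector $x$, write $K(x)$ for the fixed field of its stabilizer.

\begin{theorem}\label{thm-main}
Let $L/K$ be a totally ramified APF extension, let $\delta=\delta(L/K)$, and let $r\ge0$. The following are equivalent.
\begin{enumerate}
\item $L$ is $r$-faithful.
\item $L$ contains no field $K(x)$ of either of the following kinds:
\begin{enumerate}
\item $x$ is a nonzero vector in a nontrivial $W\in\cW_r$ with $\dim W\le(2r+1)^\delta$;
\item $x$ lifts $1$ in a nonsplit crystalline extension $0\to W\to\widetilde W\to F\to0$ with $W\in\cW_r$ and $\dim W\le\delta$.
\end{enumerate}
\item There is $c\ge 0$ such that $\varpi^c\Hom_{G_L}(T,T')\subseteq\Hom_G(T,T')$ for all $T,T'$ in $\Tor^{[0,r]}(G)$.
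\item There is $n\ge1$ such that, for all lattices $T,T'$ in objects of $\Rep^{[0,r]}(G)$, every $G_L$-equivariant map $T/\varpi^n\to T'/\varpi^n$ is $G$-equivariant modulo $\varpi$.
\item There is $u\ge0$ such that every algebraic extension $L'/K$ with $L'_u=L_u$ is $r$-faithful.
\end{enumerate}
\end{theorem}

If $\delta=\infty$, the dimension bounds here and below are to be ignored. The main point of the theorem is that (1) implies (3)--(5), with constants that do not depend on the dimension of the representations. Thus full faithfulness, whenever it holds, is forced by a finite piece of the tower. When it fails, the failure is bounded.

\begin{theorem}\label{thm-defect}
With $L$, $\delta$ and $r$ as above, there is $U\in\Rep^{[-r,r]}(G)$ with $\dim U\le(2r+1)^\delta$ such that
\[
\Hom_{G_L}(V,V')\simeq\Hom_G(U\otimes V,V')
\]
functorially in $V,V'\in\Rep^{[0,r]}(G)$. If $\delta=0$, then $L$ is $r$-faithful for all $r$.
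\end{theorem}

In particular $\dim\End_{G_L}(V)\le(2r+1)^\delta$ for every absolutely irreducible $V$ in $\Rep^{[0,r]}(G)$, however large. We construct $U$ as the object that represents $V\mapsto V^{G_L}$ on $\Rep^{[-r,r]}(G)$. For this object the bound is attained for all $r$ and all finite $\delta\ge1$ (Example \ref{ex-sharp}). For $\delta\le1$ the obstructions can be listed.

\begin{theorem}\label{thm-one}
Suppose that $\delta\le1$. Then $L$ fails to be $r$-faithful if and only if, for some $j$ with $1\le j\le r$, it contains one of the following:
\begin{enumerate}
\item[(i)] the field cut out by an $F$-crystalline character $\chi:G\to F^\times$ of weight $j$;
\item[(ii)] $K(x)$, where $x$ lifts $1$ in a nonsplit crystalline extension of $F$ by such a character;
\item[(iii)] $K(x)$, where $x\ne0$ lies in a two-dimensional $F$-crystalline representation with weights $\pm j$ that preserves an anisotropic quadratic form.
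\end{enumerate}
\end{theorem}

The models for these fields are a Lubin--Tate tower, the Kummer tower of a unit, and an anticyclotomic tower. For iterate extensions we may now change the Frobenius lift at every step.

\begin{co}\label{co-iterate}
For $n\ge1$ let $f_n\in t\cO_K[\![t]\!]$ satisfy $f_n\equiv t^q\bmod\varpi$. Let $L=\bigcup_nK(\pi_n)$, where $\pi_0=\pi$ and $f_n(\pi_n)=\pi_{n-1}$.
\begin{enumerate}
\item $L/K$ is totally ramified and APF with $\delta\le1$, so Theorem $\ref{thm-one}$ applies.
\item If $f_n'\equiv0\bmod\varpi^2$ for infinitely many $n$, which is possible when $F\neq\Q_p$, then $L$ is $r$-faithful for all $r$.
\item Let $K_{\underline\pi}$ and $r$ satisfy the hypotheses of the theorem of Cais and Liu. There is $n_0$ such that all five conditions of Theorem $\ref{thm-main}$ hold for every $L$ as above whose first $n_0$ steps are those of $K_{\underline\pi}$.
\end{enumerate}
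\end{co}

Part (3) takes the theorem of \cite{CL} as an input. It strengthens the conclusion of that theorem to cover torsion representations, and it removes every hypothesis on the Frobenius lifts after the first $n_0$.

In \S\ref{subsec-examples} we show that $r$-faithful extensions are dense, that the condition depends on $r$, and that two extensions with the same Herbrand function can behave differently. So no criterion in terms of ramification numbers alone can exist. Our results have two limitations: we do not compute the constants $c$, $n$ and $u$, and for $\delta\ge2$ we bound the dimension of the obstructions without enumerating them.

We now describe the proofs, which use no theory of Kisin modules attached to $L$. Beilinson and Tavares Ribeiro \cite{BT} proved Kisin's theorem by viewing a $G_L$-invariant vector as a function on the Kummer torsor. We likewise study the orbit of such a vector. In \S\ref{sec-2} we use theorems of Sen to bound its dimension by $\delta$, and we collect the other inputs from $p$-adic Hodge theory. One of them is a ramification bound. Such bounds were applied to torsion full faithfulness for the Kummer tower by Abrashkin \cite[\S8.3.3]{Ab}. In \S\ref{sec-3} the ramification bound shows that the universal torsion crystalline module generated by a $G_L$-invariant vector is finitely generated. This gives Theorem \ref{thm-defect}.

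The implication from (1) to (3) is proved in \S\ref{sec-4}. Condition (3) is modelled on Liu's weak full faithfulness for torsion Kisin modules \cite{Liu}. Since the dimension is unbounded, a sequence of torsion counterexamples need not have a finite-dimensional limit. We obtain instead a counterexample among abstract modules over a completed group algebra. A suitable ring of endomorphisms of these modules is semisimple Artinian and carries an algebraic action of a monodromy group. From this action we extract finite-dimensional projective representations, and we lift them to $\Rep^{[0,r]}$. Section \ref{sec-5} treats the case $\delta\le1$, and \S\ref{sec-6} lists some questions.

\subsection*{Notation}
We put $e:=v_K(p)$ and write $C$ for the completion of $\overline K$. The cyclotomic character has Hodge--Tate weight $1$. Representations are continuous and finite-dimensional, and lattices are Galois-stable $\cO_F$-lattices. We regard the inertia group $I=G^0$ as the absolute Galois group of the completed maximal unramified extension $\breve K$; then $I^u=G^u$ for $u\ge0$. We write $a\asymp b$ if $a/b$ lies between two positive constants.

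Unless stated otherwise, $L/K$ is totally ramified and APF, $\delta=\delta(L/K)$ and $H:=G_L$. Thus $G=IH$, and the Herbrand function is $\psi_{L/K}(u)=\int_0^u[L_v:K]\,dv$. Strictly APF means that $[L_u:K]=O(\psi_{L/K}(u))$ as $u\to\infty$. In that case both sides grow at most exponentially, which is why $\delta<\infty$.

\section{Monodromy and ramification}\label{sec-2}

This section gathers the facts from $p$-adic Hodge theory that we need. Most are known results, adapted to $F$-crystalline representations.

\subsection{Inertial monodromy}
The $F$-crystalline representations are stable under subquotients, sums, tensor products, duals, restriction to finite extensions, and induction along finite unramified extensions. Membership in $\Rep^{[a,b]}$ can be tested on $I$, and a crystalline representation with all Hodge--Tate weights zero is unramified; see \cite[\S5]{Fo94}.

For $V$ an $F$-crystalline representation, let $\Gamma_V\subseteq\GL_F(V)$ be the Zariski closure of the image of $I$, and put $\fg_V:=\Lie\Gamma_V$. Every algebraic representation of $\Gamma_V$ lies in the tensor category generated by $V$, so it is an $F$-crystalline representation of $I$. Applying this to the component group shows that $\Gamma_V$ is connected. Let $\Theta\in\End_F(V)\otimes_FC$ be the Sen operator on $V\otimes_FC$. It is diagonalizable, and its eigenvalues are the weights of $V$.

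\begin{lemma}\label{lem-sen}
The image of $I$ is open in $\Gamma_V(F)$. The space $\fg_V\otimes_FC$ is spanned by the operators $(1\otimes\sigma)\Theta$, where $\sigma$ runs over all field automorphisms of $C$ over $F$.
\end{lemma}

\begin{proof}
Let $\fg\subseteq\End_F(V)$ be the Lie algebra of the image of $I$. By \cite[Theorems 1 and 2]{Sen73}, it is the smallest $\Q_p$-subspace such that $\fg\otimes_{\Q_p}C$ contains the Sen operator of $V\otimes_{\Q_p}C$, and it is the Lie algebra of the Zariski closure $\Gamma^\natural$ of that image over $\Q_p$.

A $\Q_p$-linear form on $\End_F(V)$ can be written $\mathrm{Tr}_{F/\Q_p}\circ\ell$ with $\ell$ an $F$-linear form. As $V$ is $F$-crystalline, its value on the Sen operator is $(\ell\otimes1)(\Theta)$. Hence $\fg$ is the smallest $F$-subspace with $\Theta\in\fg\otimes_FC$. The image of $\Gamma^\natural_F$ in $\GL_F(V)$ contains $\Gamma_V$ and has Lie algebra $F\fg=\fg$. So $\fg_V=\fg$, which gives the first claim. The span of the $(1\otimes\sigma)\Theta$ is stable under $\Aut(C/F)$ and is therefore defined over $F$. This gives the second.
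\end{proof}

We also use Sen's theorem on ramification \cite{Sen72}. Let $J\subseteq\GL_d(\Z_p)$ be the image of a representation of $I$, and let $J(n)$ be its congruence subgroup of level $p^n$. Then there is a constant $c$ with
\begin{equation}\label{eq-sen}
J^{ne+c}\subseteq J(n)\subseteq J^{ne-c}\qquad(n\gg0).
\end{equation}
In particular, every $J^u$ is open in $J$.

\begin{lemma}\label{lem-orbit}
Let $V\in\Rep^{[-r,r]}(G)$, let $x\in V$ be such that $K(x)/K$ is totally ramified, and put $m:=\dim_F\fg_Vx$.
\begin{enumerate}
\item $[K(x)_u:K]\asymp q^{mu/e_0}$. If $K(x)\subseteq L$, then $m\le\delta$.
\item The subrepresentation generated by $x$ has dimension at most $(2r+1)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the image of $I$ and $J_x$ the stabilizer of $x$ in it. Then $[K(x)_u:K]=[J:J^uJ_x]$. By Lemma \ref{lem-sen},
\[
[J:J(n)J_x]=\frac{[J:J(n)]}{[J_x:J_x\cap J(n)]}\asymp p^{n(\dim J-\dim J_x)}=p^{nm[F:\Q_p]}.
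\]
Since $p^{[F:\Q_p]/e}=q^{1/e_0}$, the estimate follows from \eqref{eq-sen}. The index $[L_v:L_u]=[G^u:G^v(G^u\cap H)]$ does not increase when $H$ is replaced by a larger group, such as the stabilizer of $x$. So $m\le\delta$.

For (2), note that $Gx=Ix$ and that $\Gamma_V$ is connected. So the subrepresentation generated by $x$ is the $\fg_V$-submodule generated by $x$. By Lemma \ref{lem-sen}, we can choose operators $\Theta_1,\dots,\Theta_m$ of the form $(1\otimes\sigma)\Theta$ that span a complement to the annihilator of $x$ in $\fg_V\otimes_FC$. By the Poincar\'e--Birkhoff--Witt theorem, the submodule is spanned over $C$ by the vectors $\Theta_1^{a_1}\cdots\Theta_m^{a_m}x$. Each $\Theta_i$ satisfies $\prod_{|j|\le r}(\Theta_i-j)=0$, so exponents $a_i\le2r$ suffice.
\end{proof}

\subsection{Torsion representations}
The categories $\Tor^{[a,b]}$ are stable under subquotients and finite sums. If $T,T'\in\Tor^{[0,r]}$, then $\Hom(T,T')\in\Tor^{[-r,r]}$, since it embeds in $\Hom(\widetilde T,T')$ for a lattice $\widetilde T$ that surjects onto $T$.

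For odd $p$, the next lemma is a weak form of the theorem of Caruso and Liu \cite{CaL}. We include a proof, by Fontaine's method, that covers all $p$.

\begin{lemma}\label{lem-ram}
For each $n\ge1$ there is $u_n=u_n(K,r)$ such that $G^{u_n}$ acts trivially on every object of $\Tor^{[-r,r]}(I)$ killed by $\varpi^n$.
\end{lemma}

\begin{proof}
We may assume that $K=\breve K$ and $r\ge1$. After a Tate twist it suffices to treat $T/p^n$, where $T$ is a $\Z_p$-lattice, of any rank $d$, in a crystalline representation with Hodge--Tate weights in $[0,2r]$.

First let $n=1$. Let $K_\infty$ be the Kummer tower of $\pi$ and $\bX=k(\!(t)\!)$ its norm field, so that $G_\infty:=G_{K_\infty}=G_{\bX}$. Put $h:=2er$. By \cite[2.1.4, 2.1.15]{Kis}, $T|_{G_\infty}$ comes from a Kisin module of height $2r$. Hence there are $A,B\in\mathrm M_d(k[\![t]\!])$ with $AB=BA=t^h$ such that $T/p$ is the $G_\infty$-module of row vectors $x$ satisfying $x^{(p)}=xA$. Here $x^{(p)}$ is the coordinatewise $p$-th power. The $p^d$ solutions are integral. Since $t^hx=x^{(p)}B$, a nonzero solution has a coordinate dividing $t^h$.

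Let $\bX'$ be the field generated by the solutions, and put $m:=2h+1$. Suppose that $\bX''/\bX$ is algebraic and that $\eta:\cO_{\bX'}\to\cO_{\bX''}/t^m$ is a $k[\![t]\!]$-algebra map. For a solution $x$, lift $\eta(x)$ to a vector $y$ over a finite subextension, and put $\epsilon:=y^{(p)}-yA\equiv0\bmod t^m$. The map $z\mapsto t^{-h}(z^{(p)}+\epsilon)B$ is a contraction on vectors divisible by $t^{h+1}$. If $z$ is its fixed point, then $y+z$ is a solution. Distinct solutions $x$ give distinct $y+z$, because $\eta$ sends a divisor of $t^h$ to an element that is nonzero modulo $t^{h+1}$. Thus $\bX'\subseteq\bX''$. This is Fontaine's property $(P_m)$, and it implies that $G_{\bX}^v$ fixes $\bX'$ for $v>m$ (\cite[Proposition 1.5]{Fo85}, \cite{Yo}). By \cite[3.3.6]{Wi83} we have $G_\infty\cap G^u=G_{\bX}^{\psi_{K_\infty/K}(u)}$. So there is $u_0$, independent of $T$, such that $G_\infty\cap G^{u_0}$ acts trivially on $T/p$.

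Let $N_0\subseteq G^{u_0}$ be the closed normal subgroup of $G$ generated by $G_\infty\cap G^{u_0}$. It acts trivially on $T/p$. The group $\widehat G:=\Gal(K_\infty(\mu_{p^\infty})/K)$ is open in $\Z_p\rtimes\Z_p^\times$, and $G_\infty$ is the preimage of $\Z_p^\times$. As $\widehat G^{u_0}$ is open, the image of $N_0$ contains an open subgroup of $\Z_p^\times$. Being normal, this image is open, so it contains $\widehat G^{u_1}$ for some $u_1\ge u_0$. Since $N_0$ also contains the kernel of $G^{u_0}\to\widehat G$, we get $G^{u_1}\subseteq N_0$.

Now suppose that $u_n$ has been found, and let $K'$ be the field cut out by $T/p^n$. Then $G_{K'}$ acts on $T/p^{n+1}$ through an abelian group of exponent $p$. The break of a cyclic extension of $K'$ of degree $p$ is at most $pe[K':K]/(p-1)$ \cite[IV, \S2, Exercise 3]{Se}. For $u:=u_n+3e$ we have $G^u=G_{K'}^{\psi_{K'/K}(u)}$ and $\psi_{K'/K}(u)\ge3e[K':K]$. So we may take $u_{n+1}:=u_n+3e$.
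\end{proof}

We will use Liu's theorem \cite{Liu} (see also \cite{Gao}), which holds for any perfect residue field. It says that a finite free $\Z_p$-representation $T$ is crystalline with Hodge--Tate weights in a given bounded interval if every $T/p^n$ is a quotient of two lattices in such a representation.

\begin{lemma}\label{lem-limit}
Let $T$ be a finite free $\cO_F$-representation of $G$ such that $T/\varpi^n$ lies in $\Tor^{[-r,r]}(G)$ for all $n$. Then $T[1/p]\in\Rep^{[-r,r]}(G)$.
\end{lemma}

\begin{proof}
By Liu's theorem, $T[1/p]$ is crystalline with all Hodge--Tate weights in $[-r,r]$. Let $E$ be the Galois closure of $F/\Q_p$. A product of conjugates of a Lubin--Tate character of $E$ gives a crystalline character $\epsilon:G_{KE}\to\cO_E^\times$ with weight $0$ at the embeddings of $E$ that extend the inclusion of $F$, and weight $1$ at the others. For $V\in\Rep^{[-r,r]}(G)$, all Hodge--Tate weights of $V\otimes_FE(\epsilon^{\pm r})$ lie in $[-r,r]$. By Liu's theorem over $KE$, the same holds for $T\otimes_{\cO_F}E(\epsilon^{\pm r})$. Thus a weight $w$ of $T$ at an embedding other than the inclusion satisfies $|w\pm r|\le r$ for both signs, and $w=0$.
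\end{proof}

\subsection{Lifting projective representations}
Lifting theorems of the following kind are due to Wintenberger \cite{Wi97}; see also Di Matteo \cite{DM}. We need to keep track of the weights.

\begin{lemma}\label{lem-lift}
Let $K'/K$ be finite unramified and $E/F$ finite. Let $G_{K'}\to\PGL_n(E)$ be a continuous homomorphism such that $\mathrm M_n(E)$, with the conjugation action, lies in $\Rep^{[-r,r]}(G_{K'})$. If $W$ is an irreducible $F$-representation of $G$ with $\Hom_{G_{K'}}(W,\mathrm M_n(E))\ne0$, then $W\in\cW_r$.
\end{lemma}

\begin{proof}
We are free to enlarge $E$ and to replace $K'$ by a finite unramified extension. Let $K_0'$ be the maximal absolutely unramified subfield of $K'$, and put $\cD:=(B_{\rm cris}\otimes_{\Q_p}\mathrm M_n(E))^{G_{K'}}$. This is an Azumaya algebra over $K_0'\otimes_{\Q_p}E$, because it becomes a matrix algebra over $B_{\rm cris}\otimes E$. It is split by an unramified extension \cite[XII, \S1]{Se}. So we may assume that $\cD=\End(D)$ with $D$ free of rank $n$. By the Skolem--Noether theorem, the Frobenius of $\cD$ is conjugation by a semilinear bijection $\varphi_D$ of $D$.

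Consider a factor field $K_i$ of $K'\otimes_{\Q_p}E$, and the corresponding scalar extension $D_i$ of $D$. The Hodge filtration on $\End(D_i)$ comes from an exact tensor filtration of a fibre functor on the representations of $\PGL_n$. It is therefore split by a cocharacter of $\PGL(D_i)$ \cite[IV.2.4]{Saa}. Lift this cocharacter to the cocharacter of $\GL(D_i)$ whose largest weight is $0$. We obtain a filtration on $D_i$ that induces the given one on $\End(D_i)$. Its jumps lie in $[-r,0]$, and it is trivial unless $K_i$ is a factor of $K'\otimes_FE$. Now $\cD=D\otimes D^\vee$ as filtered $\varphi$-modules with coefficients in $E$.

Put $s:=(t_H-t_N)/\dim_{K_0'}$; this is additive under such tensor products. After enlarging $E$ and multiplying $\varphi_D$ by an element of $E^\times$, we have $s(D)=0$. For a nonzero $E$-stable subobject $D'\subseteq D$, weak admissibility of $\cD$ gives $s(D')=s(D'\otimes D^\vee)\le0$. The first step of the Harder--Narasimhan filtration of $D$ is $E$-stable, so $D$ is weakly admissible. By \cite{CF}, it comes from an $E$-linear representation $V\in\Rep^{[0,r]}(G_{K'})$, and $\End_E(V)\simeq\mathrm M_n(E)$. By Frobenius reciprocity, $W$ embeds in $\Ind_{G_{K'}}^G\End_F(V)\subseteq\End_F(\Ind_{G_{K'}}^GV)$.
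\end{proof}

\section{The defect of restriction}\label{sec-3}

In this section we prove Theorem \ref{thm-defect} and the equivalence of (1) and (2) in Theorem \ref{thm-main}.

\subsection{The universal invariant vector}

\begin{prop}\label{prop-univ}
There is a finitely generated $\cO_F$-module $P=P_r(L/K)$ with a continuous action of $G$, and a vector $x\in P^H$ whose orbit spans $P$, such that:
\begin{enumerate}
\item $U:=P[1/p]$ lies in $\Rep^{[-r,r]}(G)$;
\item evaluation at $x$ is a bijection $\Hom_G(P,T)\to T^H$ for every $T$ in $\Tor^{[-r,r]}(G)$ or in $\Rep^{[-r,r]}(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the pairs $(Q,y)$ in which $Q\in\Tor^{[-r,r]}(G)$ is generated over $\cO_F[G]$ by $y\in Q^H$. Two such pairs are dominated by the submodule of $Q\oplus Q'$ generated by $(y,y')$. So they form a filtered projective system with surjective transition maps. Let $(P,x)$ be its limit.

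As $L/K$ is APF, the set $G/G^{u_1}H$ is finite; choose representatives $g_1,\dots,g_d$. By Lemma \ref{lem-ram}, the $g_iy$ span $Q/\varpi$, so they span $Q$ over $\cO_F$. By compactness, the $g_ix$ span $P$. Then $P/\varpi^n=\varprojlim Q/\varpi^n$ is finite, so it equals some $Q/\varpi^n$ and lies in $\Tor^{[-r,r]}(G)$. Lemma \ref{lem-limit}, applied to $P$ modulo torsion, gives (1). For torsion $T$, (2) holds by construction. It follows for lattices by passing to the limit, and for representations by inverting $p$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-defect}$]
Apply Proposition \ref{prop-univ}(2) to $\Hom_F(V,V')$. Since $x$ generates $U$, Lemma \ref{lem-orbit} gives $\dim U\le(2r+1)^\delta$. If $\delta=0$, then $\fg_Ux=0$. So $x\in U$ is fixed by $IH=G$, and $L$ is $r$-faithful.
\end{proof}

\begin{example}\label{ex-sharp}
Let $E/F$ have degree $m$, and suppose that $K$ contains its Galois closure $\widetilde E$. Let $\chi_E:G\to\cO_E^\times$ be a Lubin--Tate character. Enlarge $K$ so that $\chi_E(G)=\chi_E(I)$ is pro-$p$, and let $L$ be the field cut out by $\chi_E$. By Lemma \ref{lem-orbit}, $L/K$ is strictly APF with $\delta=m$. Consider the $\widetilde E$-valued characters $\prod_\sigma\sigma(\chi_E)^{n_\sigma}$, where $\sigma$ runs over the $F$-embeddings of $E$ and $|n_\sigma|\le r$. They are distinct, trivial on $H$, and lie in $\Rep^{[-r,r]}(G)$. The orbit of $(1,\dots,1)$ spans their direct sum over $\widetilde E$. Hence $\dim U=(2r+1)^m$.
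\end{example}

\subsection{D\'evissage}

\begin{lemma}\label{lem-dev}
Conditions $(1)$ and $(2)$ of Theorem $\ref{thm-main}$ are equivalent. They imply that $V^H=V^G$ for every $F$-crystalline $V$ whose irreducible constituents lie in $\cW_r$.
\end{lemma}

\begin{proof}
We first check that the dimension bounds in (2) are automatic when $K(x)\subseteq L$. In case (a) this is Lemma \ref{lem-orbit}. In case (b), the kernel of $\fg_{\widetilde W}\to\fg_W$ is a $G$-stable subspace of $\Hom(F,W)=W$. If it is $W$, then $\fg_{\widetilde W}x=W$, and $\dim W\le\delta$. Suppose that it is zero. Since $W|_I$ is semisimple, $\Gamma_{\widetilde W}$ is then reductive, so there is a canonical, hence $G$-equivariant, projection $\widetilde W\to\widetilde W^I$. The image of $x$ is a lift of $1$ fixed by $IH=G$. This is impossible, as the extension is nonsplit.

Assume (1), and let $W\in\cW_r$. Tensor products of semisimple representations are semisimple in characteristic $0$. So $W$ is a direct summand of $\End_F(V)$ for a semisimple $V\in\Rep^{[0,r]}(G)$. Thus $W^H=W^G$, which excludes (a). Given $\widetilde W$ as in (b), push out $\widetilde W\otimes V$ along $W\otimes V\to V$. The result is an extension of $V$ by $V$ in $\Rep^{[0,r]}(G)$. It is nonsplit, because $H^1(G,W)\to H^1(G,\End_FV)$ is injective. By (1) it is nonsplit over $H$, so $H$ fixes no lift of $1$. This proves (2).

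Assume (2). We prove the last assertion by induction on the length of $V$. Let $x\in V^H$, and let $W\subseteq V$ be irreducible. Since (a) is excluded, $W^H=W^G$, so we may assume that $x\notin W$. The image of $x$ in $V/W$ is $G$-invariant, so $W+Fx$ is a crystalline extension of $F$ by $W$. Since (b) is excluded, $x-w$ is $G$-invariant for some $w\in W$. Then $w\in W^H=W^G$, and $x\in V^G$. Applying this to $\Hom_F(V_1,V_2)\subseteq\End_F(V_1\oplus V_2)$ gives (1).
\end{proof}

\section{Reduction to a finite layer}\label{sec-4}

We now complete the proof of Theorem \ref{thm-main}, beginning with a lemma of pure algebra.

\subsection{Reductive groups acting on semisimple rings}
The algebra below may have infinite dimension. An action on it is \emph{algebraic} if it is a union of finite-dimensional algebraic representations. The first step of the proof, that finite gradings are inner, is known; compare \cite{Sm}.

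\begin{lemma}\label{lem-ring}
Let $\Gamma$ be a split connected reductive group over a field $E$ of characteristic $0$, with Lie algebra $\fg$. Let $\Gamma$ act algebraically, by algebra automorphisms, on a semisimple Artinian $E$-algebra $\cE$. Assume that only finitely many irreducible representations occur in $\cE$, and let $W_1$ be one of them. Then there are absolutely irreducible finite-dimensional $\fg$-modules $A_1,A_2$ such that $W_1\subseteq\Hom(A_1,A_2)$ and every irreducible constituent of $\End(A_1\oplus A_2)$ occurs in $\cE$.
\end{lemma}

\begin{proof}
Derivations kill central idempotents, so we may assume that $\cE$ is simple. Let $Z$ be its center.

A cocharacter $\mu$ of $\Gamma$ defines a $\Z$-grading of $\cE$ with finitely many nonzero terms, and $d\mu$ acts by the degree derivation $\partial$. Let $\mathfrak l$ be a minimal nonzero graded left ideal. A homogeneous $\cE$-linear endomorphism of $\mathfrak l$ is zero or bijective, and it is nilpotent if its degree is nonzero. So every element of $\End_{\cE}(\mathfrak l)$ has degree $0$ and commutes with $\partial|_{\mathfrak l}$. By the double centralizer theorem, $\partial|_{\mathfrak l}$ is multiplication by some $y_\mu\in\cE$. As $\mathfrak l$ is a faithful module, $\partial=\ad y_\mu$, and $y_\mu$ is killed by a polynomial with distinct integer roots.

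The elements $d\mu$ span $\fg$, so the action is given by a Lie homomorphism $\fg\to\cE/Z$. On $\fs:=[\fg,\fg]$ it lifts to a Lie homomorphism $\iota:\fs\to\cE$, by Whitehead's lemma. Let $\mu_1,\dots,\mu_l$ be a basis of the cocharacters of the central torus, and put $y_i:=y_{\mu_i}$. We have $[y_i,\iota(\fs)]\subseteq Z$, and this bracket vanishes because $\fs$ is perfect. Also $[y_i,y_j]\in Z$, and this bracket vanishes because $\ad y_i$ is diagonalizable. Hence $\iota(d\mu_i):=y_i$ extends $\iota$ to a Lie homomorphism on $\fg$, and $\fg$ acts on $\cE$ by $\ad\circ\,\iota$.

We claim that the $E$-subalgebra $B$ generated by $\iota(\fg)$ is finite-dimensional. For a root vector $e_\alpha$, the power $\iota(e_\alpha)^n$ has weight $n\alpha$, so it vanishes for large $n$. For a coroot, $\iota(d\alpha^\vee)\in y_{\alpha^\vee}+Z$ is algebraic over $Z$. By the Poincar\'e--Birkhoff--Witt theorem, $\iota(\fs)$ generates a finite-dimensional $Z$-algebra. By the representation theory of $\mathfrak{sl}_2$ over $Z$, each $\iota(d\alpha^\vee)$ is then killed by a polynomial with integer roots. The same theorem, now applied over $E$, proves the claim.

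The center of $\fg$ acts diagonalizably on $B$ by left multiplication, and $\fs$ is split. So $B=\prod_i\End_E(A_i)$ with $A_i$ absolutely irreducible $\fg$-modules. Let $\epsilon_i$ be the corresponding idempotents. As a $B$-bimodule, and hence as a $\fg$-module, $\epsilon_j\cE\epsilon_i$ is a direct sum of copies of $\Hom(A_i,A_j)$. It is nonzero for \emph{every} pair $(i,j)$, because $\cE$ is simple. It remains to choose a pair, possibly with $i=j$, for which $W_1$ occurs in $\epsilon_j\cE\epsilon_i$.
\end{proof}

\subsection{The crystalline quotient of the group algebra}\label{subsec-Lambda}
Put $R:=\cO_F[\![I]\!]$. Let $\fa$ be the intersection of the annihilators of the objects of $\Tor^{[0,r]}(I)$, and put $\Lambda:=R/\fa$. The compact ring $\Lambda$ is the filtered limit of the finite rings $R/\mathrm{Ann}(T)$, and $R/\mathrm{Ann}(T)$ embeds in a finite sum of copies of $T$. It follows that the finite discrete $\Lambda$-modules are exactly the objects of $\Tor^{[0,r]}(I)$. By Lemma \ref{lem-ram}, it also follows that $I^{u_n}$ maps to $1$ in $\Lambda/\varpi^n$.

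Let $Z$ be a finitely generated $\cO_F$-module with a continuous action of $I$. The diagonal action makes $Z\otimes_{\cO_F}\Lambda$ a compact $R$-module. For $\lambda\in\Lambda$, the submodule generated by $Z\otimes\lambda$ is finitely generated, hence closed, and it contains $Z\otimes g\lambda$ for all $g\in I$. So, inside $Z\otimes\Lambda$,
\begin{equation}\label{eq-gen}
R\cdot(Z\otimes\lambda)=Z\otimes\Lambda\lambda .
\end{equation}
In particular, if $z_1,\dots,z_d$ span $Z$, then the $z_i\otimes1$ generate $Z\otimes\Lambda$, and the submodule $\fa(Z\otimes\Lambda)=\sum_i\fa(z_i\otimes1)$ is closed. Thus
\[
M(Z):=(Z\otimes\Lambda)/\fa(Z\otimes\Lambda)
\]
is a finitely generated profinite $\Lambda$-module.

\subsection{Bounding the torsion defect}

\begin{prop}\label{prop-key}
If $L$ is $r$-faithful, then condition $(3)$ of Theorem $\ref{thm-main}$ holds.
\end{prop}

\begin{proof}
Let $P$, $x$ and $U$ be as in Proposition \ref{prop-univ}. Let $Y$ be the kernel of the $G$-map $P\to\cO_F$ that sends $x$ to $1$. It is spanned by the vectors $gx-x$ with $g\in G$. The induced surjection $M(P)\to M(\cO_F)=\Lambda$ splits. So its kernel $M'$, which is generated by the image of $Y\otimes1$, is a finitely generated direct summand of $M(P)$.

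Suppose that $\varpi^cM'=0$. Let $T,T'\in\Tor^{[0,r]}(G)$ and $h\in\Hom_H(T,T')$. There is a $G$-map $P\to\Hom(T,T')$, written $z\mapsto h_z$, with $h_x=h$. For $t\in T$, the map $z\otimes\lambda\mapsto h_z(\lambda t)$ is continuous and $I$-equivariant, so it factors through $M(P)$. It sends $(gx-x)\otimes1$ to $(g\cdot h-h)(t)$. Hence $\varpi^ch$ is $G$-equivariant.

It therefore suffices to prove that $M'[1/p]=0$. Assume the contrary. Then $M'[1/p]$ has a simple quotient $S'$ as an abstract $\Lambda[1/p]$-module. We obtain an $R$-linear map
\[
\beta:U\otimes_F\Lambda[1/p]\longrightarrow M(P)[1/p]\longrightarrow S',\qquad\beta(Y\otimes1)\ne0 .
\]

\smallskip\noindent\emph{Step 1: a semisimple ring.}
Let $N$ be the kernel of $I\to\GL(U)$, and let $\Lambda_N\subseteq\Lambda$ be the image of $\cO_F[\![N]\!]$. By \eqref{eq-sen}, the normal subgroup $N_n:=NI^{u_n}$ is open in $I$. The rings $\cO_F[\![N_n]\!]$ and $\Lambda_N$ have the same image in $\Lambda/\varpi^n$. If $g_1,\dots,g_d$ represent $I/N_1$, then the closed submodule $\sum_i\Lambda_Ng_i$ surjects onto $\Lambda/\varpi$. Therefore
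\[
\Lambda=\textstyle\sum_i\Lambda_Ng_i .
\]

We now use the argument of Formanek and Jategaonkar \cite{FJ} for finite normalizing extensions. The module $S'$ is finitely generated over $\Lambda_N[1/p]$, so it has a maximal $\Lambda_N[1/p]$-submodule $S_0$. The $g_i^{-1}S_0$ are also maximal submodules. Their intersection is $\{s:\Lambda s\subseteq S_0\}$, which is a proper $\Lambda[1/p]$-submodule and so is zero. Hence $S'$ is semisimple of finite length over $\Lambda_N[1/p]$.

By \eqref{eq-gen}, the set of $\lambda\in\Lambda[1/p]$ with $\beta(U\otimes\lambda)=0$ is a left ideal. Let $S$ be the quotient of $\Lambda[1/p]$ by it. As $N$ acts trivially on $U$, the ring $\cO_F[\![N]\!]$ acts on $U\otimes\Lambda[1/p]$ through the second factor. So $\lambda\mapsto\beta(-\otimes\lambda)$ is a $\Lambda_N$-linear embedding
\begin{equation}\label{eq-embed}
S\hookrightarrow\Hom_F(U,S')\simeq(S')^{\dim U}.
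\end{equation}
Thus the $\Lambda[1/p]$-module $\cV:=S\oplus S'$ is semisimple of finite length over $\Lambda_N[1/p]$, and $\cE:=\End_{\Lambda_N}(\cV)$ is a semisimple Artinian $F$-algebra. The group $I$ acts on $\cE$ by conjugation, and $N$ acts trivially. Sending $z$ to $\beta(z\otimes-)\in\Hom_{\Lambda_N}(S,S')$ defines an $I$-equivariant map
\[
\kappa:U\longrightarrow\cE,\qquad\kappa(Y)\ne0 .
\]

\smallskip\noindent\emph{Step 2: the action on $\cE$ is algebraic.}
Choose generators $s,s'$ of the $\Lambda[1/p]$-modules $S,S'$, and put $\cV^\circ:=\Lambda s\oplus\Lambda s'$. This module is finitely generated over $\Lambda_N$, so every element of $\cE$ preserves it after multiplication by a power of $\varpi$.

We claim that $\bigcap_n\varpi^n\cV^\circ=0$. The intersection $\bigcap_n\varpi^n\Lambda s'$ is a $\Lambda[1/p]$-submodule of $S'$. It does not contain $s'$, because $1+\varpi\Lambda\subseteq\Lambda^\times$, so it is zero. Under \eqref{eq-embed}, the finitely generated $\Lambda_N$-module $\Lambda s$ lands in $(\varpi^{-a}\Lambda s')^{\dim U}$ for some $a$. The claim follows.

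Let $b\in\cE$ preserve $\cV^\circ$, and let $Z_n\subseteq\End(\cV^\circ/\varpi^n)$ be the $\cO_F$-span of its $I$-conjugates. The elements of $Z_n$ commute with $\cO_F[\![N_n]\!]$. In particular $N_n$ acts trivially on $Z_n$, and $Z_n$ is finite. For $y\in\cV^\circ/\varpi^n$, consider the map
\[
Z_n\otimes\Lambda\longrightarrow\cV^\circ/\varpi^n,\qquad z\otimes\lambda\longmapsto z(\lambda y).
\]
It commutes with $I$ and with $\cO_F[\![N_n]\!]$. These generate $R$ as an abstract ring, because $N_n$ is open. So the map is $R$-linear and factors through $M(Z_n)$. Letting $y$ vary, we see that $z\mapsto z\otimes1$ is an injection $Z_n\to M(Z_n)$.

Choose a finite discrete quotient $T'$ of $M(Z_n)$ into which $Z_n$ still injects. By continuity, the map $Z_n\otimes\Lambda\to T'$ factors through $Z_n\otimes T$ for a finite discrete quotient $T$ of $\Lambda$. We get an $I$-equivariant injection $Z_n\to\Hom(T,T')$. Therefore $Z_n\in\Tor^{[-r,r]}(I)$.

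The fixed field of $N$ is an APF extension of $\breve K$. Let $P'$, $x'$ and $U'$ be attached to it by Proposition \ref{prop-univ}. An element of the group ring $\cO_F[I]$ that kills $x'$ kills the image of $b$ in every $Z_n$, so it kills $b$. Hence $x'\mapsto b$ defines an $I$-map $P'\to\cE$. We conclude that $\cE$ is a sum of quotients of the single representation $U'\in\Rep^{[-r,r]}(I)$. So $\Gamma_{U'}$ acts algebraically on $\cE$, with finitely many irreducible constituents. It acts by algebra automorphisms, since the image of $I$ is Zariski dense.

\smallskip\noindent\emph{Step 3: return to finite dimension.}
Let $W$ be an irreducible $G$-constituent of $U$ that shares an irreducible $I$-constituent with $\cE$. We show that $W\in\cW_r$.

The group $N$ acts trivially on $U'$, and $U|_I$ is a sum of quotients of $U'$ by the universal property. So there is a surjection $\Gamma_{U'}\to\Gamma_U$. It is an isogeny, because by Lemma \ref{lem-sen} the group $I/N$ is open in the $F$-points of both. Let $\overline U$ be the semisimplification of the $G$-representation $U$, and let $\Delta$ be the Zariski closure of the image of $G$ in $\GL(\overline U)$. Then $\Delta$ and its normal subgroup $\Gamma_{\overline U}$ are reductive, and $\Gamma_U\to\Gamma_{\overline U}$ has unipotent kernel. Hence a Levi subgroup $\Gamma$ of $\Gamma_{U'}$ maps to $\Gamma_{\overline U}$ by an isogeny. We may therefore write $\Lie\Delta=\fg_1\oplus\fg_2$ as a sum of ideals, with $\fg_1=\Lie\Gamma_{\overline U}=\Lie\Gamma$.

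Extend scalars to a finite extension $E/F$ that splits $\Gamma$ and $\Delta^\circ$. The algebra $\cE\otimes_FE$ is still semisimple Artinian. By the hypothesis on $W$, some irreducible $\Delta^\circ$-summand of $W\otimes_FE$ has the form $W_1\boxtimes W_2$, where the $\fg_1$-module $W_1$ occurs in $\cE\otimes_FE$. Take $A_1,A_2$ as in Lemma \ref{lem-ring}, and define the $\Lie\Delta$-module
\[
A:=(A_1\boxtimes E)\oplus(A_2\boxtimes W_2).
\]
Both summands are absolutely irreducible. So the weights of their endomorphism algebras, with respect to a split maximal torus of $\Delta^\circ$, lie in the root lattice. The weights of $\Hom(A_1\boxtimes E,A_2\boxtimes W_2)$ are congruent to one another modulo the root lattice, and they include those of $W_1\boxtimes W_2$. Thus all weights of $\End(A)$ are characters of the torus. The action on $\End(A)$, which is by derivations, therefore integrates to a homomorphism $\Delta^\circ_E\to\PGL(A)$.

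The preimage of $\Delta^\circ$ in $G$ is open and contains $I$, so it is $G_{K'}$ with $K'/K$ finite unramified. The group $I$ acts on $\End(A)$ through the reductive group $\Gamma_{\overline U}$, hence semisimply. An irreducible representation of $\Gamma_{U'}$ over $E$ is determined by its restriction to $\fg_1$. So by Lemma \ref{lem-ring}, each irreducible $I$-summand of $\End(A)$ is a subquotient of $U'\otimes_FE$. Hence $\End(A)\in\Rep^{[-r,r]}(G_{K'})$. Since $W_1\boxtimes W_2\subseteq\End(A)$, we have $\Hom_{G_{K'}}(W,\End A)\ne0$. Lemma \ref{lem-lift} now gives $W\in\cW_r$.

\smallskip\noindent\emph{Step 4: the contradiction.}
Put $U_0:=\bigcap_{g\in G}g(\ker\kappa)$. This is a finite intersection, so every irreducible $I$-constituent of $U/U_0$ is $G$-conjugate to one of $\kappa(U)$. The set of $I$-constituents of any $G$-representation is stable under $G$-conjugation. So Step 3 applies to every irreducible $G$-constituent of $U/U_0$. By Lemma \ref{lem-dev}, the image of $x$ in $U/U_0$ is $G$-invariant. Thus $\kappa(Y)=0$, contrary to Step 1.
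\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-main}$]
Conditions (1) and (2) are equivalent by Lemma \ref{lem-dev}, and (1) implies (3) by Proposition \ref{prop-key}. Condition (3) implies (4) with $n=c+1$, and (5) implies (1) trivially.

Assume (4). We prove (5) with $u=u_n$. Suppose that $L'_u=L_u$, and let $h:V\to V'$ be a $G_{L'}$-equivariant map between objects of $\Rep^{[0,r]}(G)$. Put $\widetilde h:=(1,h):V\to V\oplus V'$, choose a lattice $T\subset V$, and put $T':=\sum_{g\in G}g\widetilde h(T)$. This is a lattice in a subrepresentation of $V\oplus V'$. By Lemma \ref{lem-ram}, the induced map $T/\varpi^n\to T'/\varpi^n$ commutes with $G^uG_{L'}=G^uH$. By (4), it is $G$-equivariant modulo $\varpi$, so $T'=\widetilde h(T)+\varpi T'$. Nakayama's lemma gives $T'=\widetilde h(T)$. Hence the graph of $h$ is $G$-stable, and $h$ is $G$-equivariant.
\end{proof}

\section{Extensions of slow growth}\label{sec-5}

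Here we prove Theorem \ref{thm-one} and Corollary \ref{co-iterate}, and give the examples promised in the introduction.

\subsection{Homogeneous curves}

\begin{proof}[Proof of Theorem $\ref{thm-one}$]
We first check that each field in the list is an obstruction. A character of weight $j\in[1,r]$ lies in $\cW_r$, so (i) and (ii) are obstructions by Lemma \ref{lem-dev}. In (iii), the representation $W$ can be identified with a quadratic extension $E/F$ carrying a multiple of the norm form. As $\Gamma_W$ is connected, there is an unramified extension $K'/K$ of degree at most $2$ such that $G_{K'}$ acts through a character $a$ with values in the norm-one group $E^1$. The image $a(I)$ is infinite, so $W$ is irreducible. Lemma \ref{lem-lift}, applied to $\mathrm{diag}(a,1):G_{K'}\to\PGL_2(E)$, shows that $W\in\cW_r$. So (iii) is an obstruction too.

Conversely, suppose that $L$ is not $r$-faithful. Then there are $V\in\Rep^{[-r,r]}(G)$ and $x\in V^H\smallsetminus V^G$. By Lemma \ref{lem-orbit}, the orbit $X:=\Gamma_Vx\subseteq V$ is a smooth, geometrically connected curve. Over $\overline F$ it is dominated by a connected linear group, so it is open in $\mathbb P^1$. It is not complete and has infinitely many automorphisms, so it omits one or two points. Since $x$ is a rational point, $X$ is $\mathbb A^1$ or a one-dimensional torus with identity $x$.

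The group $G=IH$ normalizes $\Gamma_V$ and so preserves $X$. Its Zariski closure therefore acts algebraically on $\cO(X)$, and every finite-dimensional subrepresentation of $\cO(X)$ is $F$-crystalline. Note also that the image of the $G$-map $V^\vee\to\cO(X)$ contains a nonconstant function.

Suppose that $X=\mathbb A^1$. The dual of the space of affine functions is a crystalline extension $\widetilde W$ of $F$ by a character $\chi$, of weight $j$ say, and $X$ is the set of lifts of $1$. The extension is nonsplit, as $X$ has no fixed point. If $m\ge1$ is the largest degree of a polynomial in the image of $V^\vee$, then $\chi^{-m}$ is a quotient of $V^\vee$. So $|j|\le r$. If $j=0$, then $\widetilde W$ is unramified, which is absurd. If $j<0$, then the covariant module $D_{\rm cris}(\widetilde W)$ has nonnegative filtration jumps, and $D_{\rm cris}(\chi)$ is isoclinic of positive slope. The part of slope $0$ is then a weakly admissible subobject, and it splits the extension. So $1\le j\le r$, and we are in case (ii).

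Suppose that $X$ is a torus. Each $g\in G$ acts by $t\mapsto a(g)t^{\epsilon(g)}$ with $\epsilon(g)=\pm1$. As $\Gamma_V$ is connected and acts transitively, $\epsilon$ is trivial on $I$ and $a|_I$ is a character of infinite order. Over a splitting field of $X$, the image of $V^\vee$ contains a monomial $t^m$ with $m\ne0$. So the weights of $a|_I$ lie in $[-r,r]$, and they are not all zero.

If $X$ is split, then $a|_I$ has a single weight $j\ne0$. Conjugation by $g\in G$ preserves this weight and replaces $a|_I$ by its $\epsilon(g)$-th power, so $\epsilon=1$. Thus $a$ is a character of $G$ that is trivial on $H$, and either $a$ or $a^{-1}$ gives case (i). If $X$ is the norm-one torus of a quadratic extension $E/F$, then $t^{-1}$ is the conjugate of $t$. So the action of $G$ extends to a linear action on $E$ that preserves the norm form. The dual of this representation embeds in $\cO(X)$, its determinant is trivial on $I$, and $H$ fixes $1\in E$. This is case (iii).
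\end{proof}

\subsection{Sequences of Frobenius lifts}

\begin{proof}[Proof of Corollary $\ref{co-iterate}$]
Put $K_n:=K(\pi_n)$. By Weierstrass preparation, $f_n(t)-\pi_{n-1}$ is a unit times an Eisenstein polynomial of degree $q$ over $K_{n-1}$. So $K_n/K_{n-1}$ is totally ramified of degree $q$, with uniformizer $\pi_n$. Put $\epsilon_n:=2$ if $f_n'\equiv0\bmod\varpi^2$, and $\epsilon_n:=1$ otherwise.

Fix $u>0$ and put $s_n:=(\psi_{K_n/K}(u)+1)/q^n$, so that $s_0=u+1$. Write $f_n(\pi_n+y)-\pi_{n-1}=\sum_{i\ge1}b_iy^i$. The usual formula for the Herbrand function (\cite[IV, \S3, Lemma 3]{Se}, and \cite[Appendix]{De} in the non-Galois case) gives
\[
s_{n-1}=\sum_\sigma\min\{v_K(\sigma\pi_n-\pi_n),s_n\}=\min_{i\ge1}\{v_K(b_i)+is_n\},
\]
where $\sigma$ runs over the $K_{n-1}$-embeddings of $K_n$. In particular $s_n\le s_{n-1}$. We have $\varpi\mid b_i$ for $i<q$, and $\varpi^{\epsilon_n}\mid b_1$. It follows that
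\[
s_n\le\max\{s_{n-1}/q,\ s_{n-1}-e_0\},\qquad\text{and}\qquad s_n\le s_{n-1}-\epsilon_ne_0\ \text{ if }s_n\ge2e_0 .
\]

Let $\nu=\nu(u)$ be the least integer with $e_0(\epsilon_1+\dots+\epsilon_\nu)\ge u+1$. The second inequality gives $s_\nu<2e_0$. The first then gives $s_{\nu+1}\le e_0$, and $s_n\le s_{n-1}/q$ for $n>\nu+1$. So the integral $\psi_{K_n/K}(u)=\int_0^u[(K_n)_v:K]\,dv$ does not increase once $n\ge\nu+1$. Hence
\begin{equation}\label{eq-layers}
L_v\subseteq K_{\nu(u)+1}\qquad\text{for all }v<u .
\end{equation}
Since $\nu(u)\le(u+1)/e_0+1$, the extension $L/K$ is APF and $[L_v:K]=O(q^{v/e_0})$. This proves (1). If $\epsilon_n=2$ infinitely often, then $u/e_0-\nu(u)\to\infty$. So $\delta=0$, and (2) follows from Theorem \ref{thm-defect}.

For (3), the extension $K_{\underline\pi}$ is $r$-faithful by \cite[Theorem 1.0.2]{CL}. Let $u$ be given by Theorem \ref{thm-main}(5) for $K_{\underline\pi}$, and take $n_0\ge(u+2)/e_0+2$. By \eqref{eq-layers}, both $L_u$ and $(K_{\underline\pi})_u$ equal $(K_{n_0})_u$. So $L$ is $r$-faithful, and Theorem \ref{thm-main} applies to it.
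\end{proof}

\subsection{Examples}\label{subsec-examples}
Topologize the set of infinite, totally wildly ramified, strictly APF extensions by taking the sets $\{L':L'_u=L_u\}$ as basic neighborhoods of $L$. By Theorem \ref{thm-main}, the $r$-faithful extensions form an open subset.

\begin{example}[Density]
This open subset is dense. Given $L$ and $u$, put $w:=\psi_{L/K}(u)$, and choose $K'=L_v$ with $v\ge u$ so large that $v_{K'}(p)\ge w$. Let $L'$ be the Kummer tower of a uniformizer of $K'$. Its first break over $K'$ is $p\,v_{K'}(p)/(p-1)>w$, so $G_{K'}^wG_{L'}=G_{K'}$. As $G_{K'}^w=G^u\cap G_{K'}$, we get $L'_u=K'_u=L_u$. By Kisin's theorem over $K'$, a $G_{L'}$-equivariant map of $F$-crystalline representations is $G_{K'}$-equivariant. Inertial monodromy is connected, so the map commutes with $IG_{K'}=G$. Thus $L'$ is $r$-faithful for all $r$.
\end{example}

\begin{example}[Dependence on $r$]
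Let $j\ge1$, and let $\chi$ be the $j$-th power of a Lubin--Tate character of $F$. The Bloch--Kato exponential \cite[\S3]{BK} provides a nonsplit crystalline extension $\widetilde W$ of $F$ by $\chi$. It remains nonsplit on $I$, so $\Gamma_{\widetilde W}$ is the full affine group of the line. Replace $K$ by a finite extension for which $G$ and $I$ have the same pro-$p$ image, and put $L:=K(x)$ for a lift $x$ of $1$. By Lemma \ref{lem-orbit}, $L/K$ is strictly APF with $\delta=1$. It is totally wildly ramified and is not $j$-faithful.

Let $V\in\Rep^{[-r,r]}(G)$ and $x'\in V^H\smallsetminus V^G$. The orbit of $(x,x')$ is a curve, so it is a connected finite \'etale cover of the orbit $\mathbb A^1$ of $x$. This cover is trivial, and we obtain a nonconstant equivariant polynomial map $\mathbb A^1\to V$. Its leading term shows that $V$ contains $\chi^m$ for some $m\ge1$, so $j\le r$. Hence $L$ is $r$-faithful exactly when $r<j$.
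\end{example}

\begin{example}[The Herbrand function does not decide]\label{ex-herbrand}
Let $F=\Q_p$ and $K=\Q_p(\mu_{2p})$. The cyclotomic $\Z_p$-extension of $K$ is not $1$-faithful. Let $\alpha_0:K^\times\to\Z_p$ correspond to it by class field theory. As $[K:\Q_p]\ge2$, there is a continuous character $\alpha_1:K^\times\to\Z_p$ that is linearly independent of $\alpha_0$ on $\cO_K^\times$. Each $\alpha_i$ maps the $n$-th unit group onto $p^{n/e+O(1)}\Z_p$. So for all sufficiently small $a\in\Z_p$, the characters $\alpha_0+a\alpha_1$ and $\alpha_0$ have the same image on every unit group. The $\Z_p$-extension $L(a)$ attached to $\alpha_0+a\alpha_1$ then has the same Herbrand function as the cyclotomic one.

Suppose that $L(a)$ is not $r$-faithful for some $r$. Then a crystalline representation with a nonzero weight factors through $\Gal(L(a)/K)$, and hence so does a crystalline $\overline{\Q}_p$-valued character with a nonzero weight. On $\cO_K^\times$ this character is a product of integer powers of the embeddings of $K$. Its logarithm is a nonzero multiple of $\alpha_0+a\alpha_1$, so it determines $a$. Hence, outside a countable set of values of $a$, the extension $L(a)$ is $r$-faithful for every $r$.
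\end{example}

\section{Further Questions}\label{sec-6}

\subsection{Effective constants}
The proof of Proposition \ref{prop-key} gives no value for $c$. Letting $a\to0$ in Example \ref{ex-herbrand} shows that the constants of Theorem \ref{thm-main} cannot be bounded in terms of $K$, $r$ and $\delta$ alone. Can $c$ be bounded explicitly in terms of a level $u$ for which condition (5) holds?

\subsection{The case $\delta\ge2$}
The obstructions in Theorem \ref{thm-main}(2)(a) come from quasi-affine homogeneous spaces of reductive groups, of dimension at most $\delta$. It would be useful to tabulate them, together with the least $r$ at which each appears, as Theorem \ref{thm-one} does for curves.

\subsection{Other extensions}
The APF hypothesis was used to make $P_r(L/K)$ finitely generated. We do not know for which other totally ramified extensions conditions (1) and (3) of Theorem \ref{thm-main} remain equivalent.

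\end{document}
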